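\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\les}{\lessapprox}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}
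\DeclareMathOperator{\var}{var}

\begin{document}

\title[Efficient estimation for semilinear SPDEs]{Efficient pathwise estimation for semilinear SPDEs with additive fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semilinear stochastic heat equation on a torus, with a known nonlinearity and an additive noise that is fractional in time. One trajectory is observed at finitely many instants of a fixed time interval, either on a spatial grid or through finitely many Fourier modes. The diffusivity, the noise intensity and the Hurst index are all unknown. We prove that, under parabolic refinement of the observations, the experiment is locally asymptotically normal with the Fisher information of the linear equation. We also construct a pathwise estimator that is asymptotically normal and attains the resulting bound. For the Burgers equation, the two-dimensional Navier--Stokes equation in vorticity form and reaction--diffusion equations in dimensions up to four, the results hold for every Hurst index in $(0,1)$, provided that the linear equation has a continuous solution. The main tool is a theorem on the recovery of smooth functionals of the unobserved solution by a conditional iterated bootstrap.
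\end{abstract}

\maketitle

\section{Introduction}

The diffusivity of a parabolic SPDE can be identified from one trajectory on a fixed time interval, as the spatial resolution of the data increases. For linear equations driven by a Brownian motion this is well understood, both for Fourier modes \cite{HR95} and for point values \cite{HT21}. Semilinear equations are usually treated by splitting the solution into the Gaussian solution of the linear equation and a smoother remainder \cite{CGH11,PS20,ACP23,HT23}. This gives consistency in great generality, recently even for rough equations of Burgers type \cite{COT26}.

Central limit theorems at the optimal rate are much scarcer when only modes or grid values are available. In \cite{PS20}, the estimators computable from the observed modes are shown to be asymptotically normal under a gap condition on the nonlinearity. Among the second-order examples of that paper, only one-dimensional reaction--diffusion equations satisfy it. For the Burgers equation with $N$ modes, the rates obtained there are slower than $N$, against $N^{3/2}$ in the linear case. The rate-optimal estimators from grid data in \cite{HT23} also concern one-dimensional reaction--diffusion equations.

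For noise that is fractional in time, the spectral theory has been developed for linear equations, with a known Hurst index $H$ and continuous observation in time. The maximum likelihood estimator is studied in \cite{CLP09} for $H\ge1/2$, and a minimum-contrast estimator in \cite{K20}. K\v r\'\i\v z and \v Snup\'arkov\'a \cite{KS22} constructed a consistent least-squares estimator that can be evaluated pathwise for every $H$. They named semilinear equations as the next step, and listed asymptotic normality and other sampling schemes as further problems.

The main obstacle is the size of the nonlinear effect. Suppose that the spatial resolution is $1/N$ and the time step is of order $N^{-2}$, so that there are $n\asymp N^{d+2}$ observations in dimension $d$. A nonlinearity of differential order $\rho$ perturbs the quadratic statistics by a relative amount of up to $N^{\rho-2}$, whereas their relative fluctuation is $N^{-(d+2)/2}$. Size alone allows one to neglect the perturbation only if $d=1$ and $\rho<1/2$. Nor can it simply be subtracted, since it depends on the unobserved part of the solution.

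This paper removes the obstacle. We estimate the diffusivity $\lambda$, the noise intensity $\sigma$ and the index $H$ jointly from fully discrete data. Let $\cI_N(\theta)$ be the Fisher information for $\theta=(\lambda,\sigma,H)$ when the \emph{linear} equation is observed in the same way. We assume that the semilinear equation is classically well posed and that
\[
\rho<2-\max\big(|2H-1|,\ d/2-2H\big).
\]
This holds for all $H$ if $\rho\le1$ and $d\le2$, or if $\rho=0$ and $d\le4$. We prove the following.
\begin{itemize}
\item There is an explicit estimator $\hat\theta_N$, free of stochastic integrals, such that $\cI_N(\theta)^{1/2}(\hat\theta_N-\theta)$ is asymptotically standard normal. It estimates $\lambda$ and $H$ at rate $\sqrt n$ (Theorem~\ref{thm:clt}).
\item The semilinear experiment is locally asymptotically normal with information $\cI_N(\theta)$, and $\hat\theta_N$ is asymptotically efficient among all estimators (Theorem~\ref{thm:lan}).
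\end{itemize}
Thus the nonlinearity asymptotically neither removes nor adds information. We know of no earlier efficiency result for semilinear SPDEs with fractional noise. For grid observations of the Navier--Stokes equation we know of none even when $H=1/2$ is known.

The estimator rests on Theorem~\ref{thm:rec}, which recovers a general smooth functional of the unobserved solution from the data. We condition on the slowly varying part of the noise and treat it as an unknown parameter of high dimension. The bias is then removed by an iterated bootstrap. This device goes back to Hall and Martin \cite{HM88}, and its use for smooth functionals in Gaussian models is due to Koltchinskii and Zhilova \cite{KZ21}. The lower bound uses integration by parts on Wiener space, in the spirit of Gobet \cite{G01}. The Gaussian part of the argument is of a familiar kind (compare \cite{BF18,Inf26}), and we prove what we need of it.

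Section~\ref{sec:setup} describes the problem and Section~\ref{sec:der} constructs the estimator. Section~\ref{sec:rec} proves the recovery theorem. Asymptotic normality, efficiency and examples are in Section~\ref{sec:asy}, and Section~\ref{sec:con} discusses the scope of the results. The appendices collect some Gaussian tools and bound the Fisher information from below.

\section{Problem setup}\label{sec:setup}

\subsection{The model}
Let $\T^d=(\R/2\pi\Z)^d$ carry the normalized Lebesgue measure, and let $B^H$ be a cylindrical fractional Brownian motion on $L^2(\T^d)$. On $[0,T]\times\T^d$ we study
\begin{equation}\label{spde}
{\rm d}X=\big(\lambda\Delta X+\cA f(\cC X)\big)\dd t+\sigma(1-\Delta)^{-\gamma/2}\dd B^H,\qquad X(0)=0 .
\end{equation}
The number $\gamma\ge0$, the smooth function $f:\R^q\to\R^{q'}$ and the operators $\cA,\cC$ are known. Here $\cA$ is a row and $\cC$ a column of Fourier multipliers that preserve real functions. Their orders are $\rho_1\ge0$ and $\rho_2\ge0$. Order $\rho$ means that the $j$-th derivatives of the symbol are $O(\langle\xi\rangle^{\rho-j})$ for all $j$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

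Let $Z$ be the solution for $f=0$, and put $Gh(t)=\int_0^t\e^{(t-u)\lambda\Delta}h(u)\dd u$. Equation \eqref{spde} is understood in the mild sense:
\begin{equation}\label{mild}
X=Z+K(X),\qquad K(x)=G\cA f(\cC x).
\end{equation}
The parameter $\theta=(\lambda,\sigma,H)$ lies in the interior of a compact box $\Theta\subset(0,\infty)^2\times(0,1)$. Set
\[
a=2H+\gamma-\tfrac d2,\qquad \eps=2-\rho_1-\rho_2,\qquad \nu=\max\big(0,\ 2H-1,\ \tfrac d2-2H\big).
\]
The number $a$ is the spatial regularity of $Z$, and $\eps$ is the number of derivatives gained by $K$. We assume the following on all of $\Theta$.
\begin{itemize}
\item[(A1)] $a>\rho_2$.
\item[(A2)] $\eps>\max(|2H-1|,\ d/2-2H)$.
\item[(A3)] Almost surely the solution does not explode, that is, it exists on $[0,T]$ and $\cC X$ is bounded.
\end{itemize}
Condition (A1) makes $\cC Z$ a continuous function, so that $f$ can be applied to it.

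We use the spectral representation of the noise. Let $\fh$ be the real Hilbert space of all $w\in L^2(\R\times\Z^d;\mathbb C)$ with $w(-\omega,-k)=\overline{w(\omega,k)}$, and let $W$ be an isonormal process over $\fh$. Then $Z=LW$, where
\begin{equation}\label{L}
\begin{gathered}
Lw(t,x)=\sum_{k\in\Z^d}\e^{\ii k\cdot x}\int_\R\Big(\int_0^t\e^{-\lambda|k|^2(t-u)}\e^{\ii\omega u}\dd u\Big)\fm(\omega,k)\,w(\omega,k)\dd\omega,\\
\fm(\omega,k)=\sigma c_H\langle k\rangle^{-\gamma}|\omega|^{1/2-H},\qquad c_H^2=\Gamma(2H+1)\sin(\pi H)/2\pi .
\end{gathered}
\end{equation}
The dependence of $L$, $G$, $K$ and similar objects on the parameter is shown only when needed.

\subsection{Statistical problem}
Let $\delta=T/M$, where $M=M_N$ is an integer with $M\asymp N^2$. At the times $\delta,2\delta,\dots,T$ we observe one of the following:
\begin{itemize}
\item the values of $X$ on the grid $\frac{2\pi}{2N+1}\Z^d$ (\emph{grid scheme});
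\item the Fourier coefficients of $X$ with $|k|_\infty\le N$ (\emph{spectral scheme}).
\end{itemize}
In both cases there are $n=M(2N+1)^d\asymp N^{d+2}$ real observations. The horizon $T$ is fixed and $N\to\infty$.

Let $\Pi_x$ be trigonometric interpolation in the grid scheme and Fourier truncation in the spectral scheme. Let $\Pi_t$ be piecewise affine interpolation in time with step $\delta$, and put $\Pi=\Pi_t\Pi_x$. The data are equivalent to
\[
Y=\Pi X .
\]
On functions vanishing at $t=0$, the operator $\Pi$ is a projection onto an $n$-dimensional space $\cV$. We give $\cV$ the inner product of $L^2([0,T]\times\T^d)$.

Let $\Sigma=(\Pi L)(\Pi L)^*$ be the covariance of $\Pi Z$. It is invertible by Lemma~\ref{lem:cov}. The score and the Fisher information of the linear experiment are
\begin{equation}\label{fisher}
\begin{aligned}
\cS_i(\theta,y)&=\tfrac12\langle\Sigma^{-1}\partial_i\Sigma\,\Sigma^{-1}y,y\rangle-\tfrac12\tr(\Sigma^{-1}\partial_i\Sigma),\\
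\cI_N(\theta)_{ij}&=\tfrac12\tr(\Sigma^{-1}\partial_i\Sigma\,\Sigma^{-1}\partial_j\Sigma).
\end{aligned}
\end{equation}

\section{Derivation of the estimator}\label{sec:der}

The construction has three tuning constants: a small $\kappa>0$ and large integers $p,m$. They do not depend on $N$. The letter $\vt$ denotes a trial value of the parameter.

Suppose first that $f$ has compact support. By Lemma~\ref{lem:sol} below, the equation $x=z+K(x)$ then has a unique solution
\[
x=\Phi(z)=z+\Psi(z),\qquad\text{and}\qquad \Phi^{-1}(x)=x-K(x).
\]
In particular $X=\Phi_\theta(Z)$.

\subsection{Theoretical estimating function}
If $\Pi Z$ were observed, we could use the score $\cS$. We first regularize it. Let $S$ be the orthogonal projection of $\cV$ onto the modes $|k|\ge N^{1-\kappa}$, and let $\tau=N^{-2(2H+1+\gamma)-\kappa}$. With all objects evaluated at $\vt$, put
\begin{equation}\label{U}
\begin{gathered}
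B_i=S(\Sigma+\tau)^{-1}\partial_i\Sigma\,(\Sigma+\tau)^{-1}S,\\
U_i(\vt,y)=\tfrac12\langle B_iy,y\rangle-\tfrac12\tr(B_i\Sigma).
\end{gathered}
\end{equation}
The theoretical estimating function is $U(\theta,\Pi Z)=U(\theta,Y)-g(\theta,Z)$, where
\begin{equation}\label{g}
g(\vt,z)=U(\vt,\Pi\Phi_\vt(z))-U(\vt,\Pi z).
\end{equation}
The term $g(\theta,Z)$ cannot be computed from the data, so it has to be estimated.

\subsection{Pathwise estimator}
We use three further time scales, all slightly coarser than $\delta$:
\[
\delta_1=N^{-2+\kappa},\qquad \delta_2=N^{-2+2\kappa},\qquad \Omega^{-1}=N^{-2+3\kappa}.
\]

\emph{Splitting the noise.} Let $\fh_H$ consist of those $w\in\fh$ such that, whenever $|k|^2\le\Omega$,
\begin{equation}\label{high}
w(\cdot,k)=0\ \text{ on }[-\Omega,\Omega]\qquad\text{and}\qquad\int_{|\omega|>\Omega}\frac{|\omega|^{1/2-H}}{\ii\omega}\,w(\omega,k)\dd\omega=0 .
\end{equation}
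The second condition will take care of the initial value. With $Q$ the orthogonal projection onto $\fh_H$, we write
\[
Z=z^\circ+\zeta,\qquad z^\circ=L(1-Q)W,\qquad \zeta=LQW .
\]
The slow part $z^\circ$ and the fast part $\zeta$ are independent.

\emph{An interpolation that reproduces the slow part.} On $[0,\delta_2]$, let $J_t$ interpolate at $2p+3$ equidistant nodes by the functions
\[
t^j\quad(0\le j\le p+1),\qquad t^j\,\frac{t^{2H}-t}{2H-1}\quad(0\le j\le p).
\]
For $H=1/2$ the quotient is read as $t\log t$. Divide $[\delta_2,T]$ into equal cells of length $\asymp\delta_1$. On each of them let $J_t$ be polynomial interpolation of degree $p$ at equidistant nodes. The endpoints of every cell are nodes. Put $J=J_t\Pi_x$.

The interpolation on the first cell is well defined. Indeed, the $2p+2$ nonconstant functions vanish at $0$. In the variable $\log t$ they span the solutions of a linear differential equation with constant coefficients and real characteristic roots. A nontrivial combination therefore has at most $2p+1$ positive zeros. The span is invariant under dilations, so after rescaling the interpolation does not depend on $N$, and it is smooth in $H$.

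\emph{The bootstrap.} For any functional $g$ and any fixed $\vt$, define
\begin{equation}\label{chain}
\begin{gathered}
g_0(z)=\E g(z+\zeta),\qquad g_{j+1}(z)=g_j(Jz)-\E g_j\big(\Phi^{-1}\Pi\Phi(Jz+\zeta)\big),\\
\hat g(\vt,y)=\sum_{j=0}^{m-1}g_j\big(\Phi^{-1}(y)\big).
\end{gathered}
\end{equation}
Here $J$, $\Phi$ and the law of $\zeta$ are those of the parameter $\vt$. Each term corrects the bias of the preceding one. The expectations are over a known Gaussian law, so $\hat g$ is a deterministic function of $(\vt,y)$.

\emph{A preliminary estimator.} Let $\ell=\lfloor N^\kappa\rfloor$, let $Y_k(t)$ be the Fourier coefficients of $Y$, and let
\[
v_\ell=\frac1\ell\sum_{i=1}^\ell\big(Y_0(iT/\ell)-Y_0((i-1)T/\ell)\big)^2 .
\]
Put $\tilde H=\frac12\log_2(v_\ell/v_{2\ell})$ and $\tilde\sigma^2=(\ell/T)^{2\tilde H}v_\ell$. Define $\tilde\lambda$ by
\begin{equation}\label{prelim}
\frac1T\int_0^T\sum_{\ell\le|k|<2\ell}|Y_k(t)|^2\dd t=\tilde\sigma^2\tilde H\,\Gamma(2\tilde H)\,\tilde\lambda^{-2\tilde H}\sum_{\ell\le|k|<2\ell}\langle k\rangle^{-2\gamma}|k|^{-4\tilde H}.
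\end{equation}

\emph{The estimator.} Take $g$ from \eqref{g}. Starting from $\theta^{(0)}=(\tilde\lambda,\tilde\sigma,\tilde H)$, set
\begin{equation}\label{est}
\theta^{(i+1)}=\theta^{(i)}+\cI_N(\theta^{(i)})^{-1}\big(U(\theta^{(i)},Y)-\hat g(\theta^{(i)},Y)\big),\qquad \hat\theta_N=\theta^{(\lceil\log N\rceil)} .
\end{equation}
If an iterate is undefined or leaves $\Theta$, let $\hat\theta_N$ be a fixed element of $\Theta$.

For general $f$, choose smooth compactly supported functions $f_R$, $R\in\mathbb N$, equal to $f$ on the ball of radius $R$. Apply the construction to $f_{\hat R}$, where $\hat R=\lceil\|\cC Y\|_\infty\rceil+1$.

\section{Recovery of smooth functionals}\label{sec:rec}

In this section $f$ has compact support. Fix $\theta$, put $s=a(\theta)-\kappa>\rho_2$, and let
\[
\cU=\{\vt:|\vt-\theta|\le(\log N)^{-2}\}.
\]
All bounds are for large $N$ and are uniform on $\cU$. Note that $N^H$ varies on $\cU$ only by a bounded factor.

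We write $x\les y$ if $x\lesssim(\log N)^Cy$ for some $C$. Implicit constants may depend on $\kappa,p,m$. The letter $c$ denotes positive exponents that may depend on $\kappa$, but not on $p$ or $m$. The constant in an exponent $O(\kappa)$ depends on none of the three. Since $\Theta$ is compact, these exponents can be chosen independently of $\theta$.

\subsection{Two norms}
Smoothness will be measured in a supremum norm and fluctuations in a norm of $L^2$ type. The latter has to control point values, so we define
\[
|h|_\square^2=\int_{\R\times\T^d}\sup\big\{|h(t',x')|^2:\ t'\in[0,T],\ |t'-t|\le\Omega^{-1},\ |x'-x|\le\Omega^{-1/2}\big\}\dd t\dd x ,
\]
with $\sup\emptyset=0$. Then $\|h\|_{L^2}\le|h|_\square\lesssim\|h\|_\infty$. Enlarging the window by a fixed factor gives a uniformly equivalent norm. With the Littlewood--Paley blocks $\Delta_j$, $j\ge0$, in the space variable, put
\[
\|h\|_r=\sup_j2^{jr}\|\Delta_jh\|_\infty,\qquad |h|_r=\sup_j2^{jr}|\Delta_jh|_\square .
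\]
Let $\cE$ be the Banach space of continuous $z$ with $z(0)=0$ and $\|z\|_s<\infty$. Let $\cE^+\subset\cE$ be the space with norm
\[
\|v\|_+=\|v\|_{s+\eps}+\|\partial_tv\|_{s+\eps-2}.
\]
The symbol $\varpi(z)$ stands for $(1+\|z\|_s)^C$, with varying $C$. A family of smooth maps $F$ on $\cE$ has \emph{size} $N^\alpha$ if $\|D^jF(z)\|\les N^\alpha\varpi(z)$ for each $j\ge0$.

\begin{Lemma}\label{lem:sol}
For $z\in\cE$, the equation $x=z+K(x)$ has a unique solution $\Phi(z)=z+\Psi(z)$ in $\cE$. The maps $\Psi$ and $K$ are smooth functions of $(\lambda,z)$ with values in $\cE^+$, and each of their derivatives is $\lesssim\varpi(z)$. Moreover,
\begin{equation}\label{weakPsi}
|D\Psi(z)h|_{s+\eps}+|DK(z)h|_{s+\eps}\lesssim\varpi(z)\,|h|_s .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\fn$ be either $\|\cdot\|_\infty$ or $|\cdot|_\square$, and let $\fn_r$ be the corresponding norm $\|\cdot\|_r$ or $|\cdot|_r$. The norm $\fn(h)$ is monotone in $|h|$. It does not increase under spatial translations, nor under time delays of $h$ extended by zero. The usual kernel bounds \cite[Section 2.1]{BCD11} therefore give
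\begin{equation}\label{schauder}
\fn(\Delta_jGh)\lesssim4^{-j}\fn(\Delta_jh),\qquad \fn(\Delta_j\cA h)\lesssim2^{j\rho_1}\fn(\Delta_jh),
\end{equation}
and similarly for $\cC$. Bony's decomposition and the bound $\fn(bh)\le\|b\|_\infty\fn(h)$ give
\begin{equation}\label{product}
\fn_r(bh)\lesssim\|b\|_r\,\fn_r(h),\qquad r>0 .
\end{equation}
Composition with $f$ is a smooth map for the norm $\|\cdot\|_r$, $r>0$, and its derivatives grow polynomially \cite[Section 2.8]{BCD11}.

The function $u=\cC x$ has to solve $u=\cC z+\cC G\cA f(u)$. On block $j$, the kernel of $\cC G\cA$ at time $t$ has $L^1(\T^d)$ norm $\lesssim2^{j(2-\eps)}\e^{-c4^jt}$. The whole kernel is thus integrable on $[0,T]\times\T^d$. Its norm becomes arbitrarily small after multiplication by $\e^{-\beta t}$ with large $\beta$. Since $Df$ is bounded, Picard iteration gives a unique continuous solution $u$. It also gives $\fn(w)\lesssim\fn(h)$ for the solution of the linearized equation
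\[
w=h+\cC G\cA\big(Df(u)w\big),
\]
with a constant independent of $u$.

By \eqref{schauder} and \eqref{product}, each substitution into these two equations gains $\eps$ derivatives. After finitely many substitutions we get
\[
\|u\|_{s-\rho_2}\lesssim\varpi(z),\qquad \fn_{s-\rho_2}(w)\lesssim\varpi(z)\,\fn_{s-\rho_2}(h).
\]
The implicit function theorem now shows that $u$ is smooth in $(\lambda,z)$, with derivatives of polynomial growth. Here $\partial_\lambda G=G\Delta G$, and $\Delta G$ is bounded by \eqref{schauder}. The claims follow from $\Psi(z)=G\cA f(u)$, the definition of $K$, and $\partial_tGh=\lambda\Delta Gh+h$.
\end{proof}

\begin{Lemma}\label{lem:int}
For $r>0$, the operators $\Pi$, $J$ and $\partial_HJ$ have norms $\les1$, both for $\|\cdot\|_r$ and for $|\cdot|_r$. Furthermore,
\[
\|1-\Pi\|_{\cE^+\to\cE}+\|(1-\Pi)J\|_{\cE\to\cE}\lesssim N^{-c}.
\]
\end{Lemma}

\begin{proof}
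The operators $\Pi_t$, $J_t$ and $\partial_HJ_t$ commute with $\Delta_j$. They are dominated pointwise by a constant times the supremum over a time window of radius $\Omega^{-1}$. Hence they are bounded in both norms.

The function $|\Pi_xh|$ is dominated by the convolution of $C\prod_i\min(N,|x_i|^{-1})$ with the local supremum of $|h|$ over distance $C/N$. Thus $\fn(\Pi_xh)\les\fn(h)$. Write $h=h'+h''$, where $h'$ is the sum of the blocks whose spectrum lies in $\{|k|_\infty\le N\}$. Then $\Pi_xh'=h'$ and $\fn(h'')\lesssim N^{-r}\fn_r(h)$, and $\Pi_xh''$ has frequencies $\lesssim N$. This proves the first claim. It also gives $\|(1-\Pi_x)v\|_s\les N^{-\eps}\|v\|_+$. In the time variable,
\[
\|\Delta_j(1-\Pi_t)v\|_\infty\lesssim2^{-j(s+\eps)}\min(1,4^j\delta)\|v\|_+\le2^{-js}\delta^{\eps/2}\|v\|_+ .
\]

Finally, $(1-\Pi)J=(1-\Pi_t)J_t\Pi_x$. The functions defining $J_t$ are H\"older continuous with exponent $H$. By rescaling, the increments of $J_th$ over a time $\delta$ are $\lesssim(\delta/\delta_1)^H\|h\|_\infty$. Apply this to each block.
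\end{proof}

\subsection{The slow and the fast part}
A moment of a random variable means its $L^r(\mathbb P)$ norm, for an arbitrary fixed $r<\infty$. The facts (G1)--(G5) are listed in Appendix~\ref{app:gauss}.

\begin{Lemma}\label{lem:split}
\begin{itemize}
\item[(i)] The field $Z$ is H\"older continuous. The moments of $\|(\partial_\vt^\alpha L)W\|_s$ and $\|\partial^\alpha_\vt\zeta\|_s$ are bounded for each multi-index $\alpha$. The moments of $\|\zeta\|_s$ are $\lesssim N^{-c}$.
\item[(ii)] The moments of $\|(1-J)z^\circ\|_s$ are $\lesssim N^{C-\kappa p}$, with $C$ independent of $p$.
\item[(iii)] At $\vt=\theta$, every unit vector $w\in\fh_H$ satisfies $|Lw|_s\lesssim n^{-1/2}N^{\nu+O(\kappa)}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Call a mode low if $|k|^2\le\Omega$, and high otherwise. For $w\in\fh_H$ supported on low modes, put
\[
b(t,x)=\sum_k\e^{\ii k\cdot x}\int\frac{\e^{\ii\omega t}}{\ii\omega}\,\fm w\dd\omega .
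\]
By \eqref{high}, $b(0)=0$. Integration by parts therefore gives
\begin{equation}\label{b}
Lw=b+\lambda\Delta Gb .
\end{equation}

(i) The inner integral in \eqref{L} and its $\lambda$-derivatives are $\lesssim(1+|\omega|+|k|^2)^{-1}$, and their time derivatives are bounded. Hence mode $k$ of $(\partial^\alpha L)W$ has variance $\lesssim\langle k\rangle^{-2\gamma-4H}\log^C(2+|k|)$. Its time increments have variance $\lesssim|t-t'|^H$. Block $j$ thus has pointwise variance $\lesssim(1+j)^C4^{-ja(\vt)}$, and $a(\vt)\ge s+\kappa/2$. Now (G1) gives the moment bounds for $(\partial^\alpha L)W$. Interpolating the two variance bounds and applying Kolmogorov's criterion gives H\"older continuity.

On each low mode, $Q$ is a fixed projection minus a projection of rank one. After rescaling $\omega$ by $\Omega$, the latter is independent of $N$ and smooth in $H$. So the derivatives of $Q$ are bounded, and (G2) covers $\partial^\alpha\zeta$.

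By \eqref{b}, a low mode of $\zeta$ has variance $\lesssim\langle k\rangle^{-2\gamma}\Omega^{-2H}$. Therefore
\[
4^{js}\var\Delta_j\zeta(t,x)\lesssim4^{js}2^{j(d-2\gamma)}\max(4^j,\Omega)^{-2H}\lesssim\max(4^j,\Omega)^{-\kappa/2},
\]
and (G1) gives the last claim.

(ii) The field $z^\circ$ has only low modes, so $\Pi_xz^\circ=z^\circ$. Fix such a mode and let $\mu=\lambda|k|^2\lesssim\Omega$. The frequencies $|\omega|\le\Omega$ contribute a function whose $j$-th derivative is $\lesssim N^C\Omega^j$, uniformly in $t$ and in every moment. The one remaining direction contributes a random multiple, with moments $\lesssim N^C$, of $\int_0^t\e^{-\mu(t-u)}\dd\beta(u)$, where
\[
\beta(t)=\int_{|\omega|>\Omega}\frac{1-\cos\omega t}{|\omega|^{1+2H}}\dd\omega=\frac{t^{2H}}{2c_H^2}-\int_{|\omega|\le\Omega}\frac{1-\cos\omega t}{|\omega|^{1+2H}}\dd\omega .
\]
Also
\[
\int_0^t\e^{-\mu(t-u)}\dd(u^{2H})=t^{2H}\int_0^1\e^{-\mu t(1-u)}\dd(u^{2H}).
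\]
So the mode has the form $\varphi_0(t)+t^{2H}\varphi_1(t)$, where $\|\varphi_i^{(j)}\|_\infty$ has moments $\lesssim N^C\Omega^j$ and $C$ does not depend on $j$.

On $[0,\delta_2]$, Taylor expansion of $\varphi_0$ and $\varphi_1$ bounds the interpolation error by $N^C(\Omega\delta_2)^{p+1}$. On the other cells the bound is $N^C(\delta_1/\delta_2)^{p+1}$. Both ratios equal $N^{-\kappa}$. It remains to sum over the low modes.

(iii) Suppose that $h\in L^2(\R\times\T^d)$ has frequencies $|\omega|\lesssim2^i$ and $|k|\lesssim2^j$. The one-dimensional Sobolev inequality, applied in each variable, gives
\begin{equation}\label{PP}
|h|_\square\lesssim(1+2^i/\Omega)^{1/2}(1+4^j/\Omega)^{d/4}\|h\|_{L^2(\R\times\T^d)} .
\end{equation}

Let $w$ be supported on low modes. We use \eqref{b} and \eqref{schauder}, and apply \eqref{PP} to the dyadic pieces of $b$ in $\omega$:
\[
|\Delta_jLw|_\square\lesssim|\Delta_jb|_\square\lesssim2^{-j\gamma}\sum_{2^i\gtrsim\Omega}(2^i/\Omega)^{1/2}2^{-i(H+1/2)}\lesssim2^{-j\gamma}\Omega^{-H-1/2}.
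\]
Here $2^j\lesssim N$ and $s-\gamma<2H-d/2$. Consequently
\[
|Lw|_s\lesssim N^{(2H-d/2)_+-2H-1+O(\kappa)}\asymp n^{-1/2}N^{(d/2-2H)_++O(\kappa)} .
\]

Now let $w$ be supported on high modes, so that only blocks with $4^j\gtrsim\Omega$ occur. Then $Lw=h-\e^{t\lambda\Delta}h(0)$, where $h$ is given by \eqref{L} with the inner integral replaced by $\e^{\ii\omega t}/(\ii\omega+\lambda|k|^2)$. By \eqref{PP},
\begin{align*}
|\Delta_jh|_\square&\lesssim2^{-j\gamma}(4^j/\Omega)^{d/4}\sum_{i\ge0}(1+2^i/\Omega)^{1/2}\frac{2^{i(1/2-H)}}{2^i+4^j}\\
&\lesssim2^{-j\gamma}(4^j/\Omega)^{d/4}\big(j\,2^{-j\min(2,1+2H)}+\Omega^{-1/2}2^{-2Hj}\big).
\end{align*}
The term $i=0$ includes the piece $|\omega|\le1$. That piece and its time derivative are $\lesssim2^{-j(\gamma+2)}$ in $L^2(\T^d)$ at every time, so the Sobolev inequality on a bounded time interval suffices for it.

On block $j$, the heat kernel is dominated by $\e^{-c4^jt}$ times a kernel that is independent of $t$ and has bounded $L^1$ norm. Let $h_j^*(x)$ be the supremum of $|\Delta_jh(0,\cdot)|$ within distance $\Omega^{-1/2}$ of $x$. Then
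\[
|\e^{t\lambda\Delta}\Delta_jh(0)|_\square\lesssim\Omega^{-1/2}\|h_j^*\|_{L^2(\T^d)}\le|\Delta_jh|_\square .
\]
Multiplying by $2^{js}$ and taking the supremum over $4^j\gtrsim\Omega$, we obtain
\[
|Lw|_s\lesssim\Omega^{-d/4-\min(2-2H,1)/2}\lesssim n^{-1/2}N^{(2H-1)_++O(\kappa)} .\qedhere
\]
\end{proof}

\subsection{The recovery theorem}

\begin{Theorem}\label{thm:rec}
Let $g=g(\vt,\cdot)$ be any family of real functionals on $\cE$ of size $N^\alpha$ such that
\begin{equation}\label{weak}
|Dg(z)h|\les N^\alpha\varpi(z)\,|h|_s .
\end{equation}
Define $\hat g$ by \eqref{chain}. If $p$ and $m$ are large enough in terms of $\kappa$, then
\[
\big(\E|\hat g(\theta,Y)-g(\theta,Z)|^2\big)^{1/2}\lesssim n^{-1/2}N^{\alpha+\nu+O(\kappa)} .
\]
If, in addition, $g$ is $C^1$ in $(\vt,z)$ and $|\partial_\vt g|\les N^\alpha\varpi(z)$, then
\[
\sup_{\vt\in\cU}|\partial_\vt\hat g(\vt,Y)|\les N^\alpha\varpi(Z).
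\]
\end{Theorem}

\begin{proof}
\emph{Step 1: the functionals $g_j$ decrease geometrically.} Put $x=\Phi(Jz+\zeta)$ and $e(z)=\Phi^{-1}(\Pi x)-Jz$. Then
\begin{gather*}
e(z)=\zeta-\int_0^1D\Phi^{-1}\big(x-u(1-\Pi)x\big)\big[(1-\Pi)x\big]\dd u,\\
(1-\Pi)x=(1-\Pi)Jz+(1-\Pi)\zeta+(1-\Pi)\Psi(Jz+\zeta).
\end{gather*}
By Lemmas \ref{lem:sol} and \ref{lem:int}, the map $e$ and each of its derivatives in $z$ are
\[
\les N^{-c}\big(1+\|z\|_s+N^c\|\zeta\|_s\big)^C .
\]
By Lemma~\ref{lem:split}(i), we can choose $c$ so that $N^c\|\zeta\|_s$ has bounded moments. Now
\[
g_{j+1}(z)=-\E\int_0^1Dg_j\big(Jz+ue(z)\big)[e(z)]\dd u .
\]
Every term of every derivative of this expression contains a factor $e$ or a derivative of $e$. By induction, $g_j$ has size $N^{\alpha-jc}$.

\emph{Step 2: conditional bias.} Let $\vt=\theta$. By \eqref{chain}, for every $z\in\cE$,
\[
\E\hat g\big(\theta,\Pi\Phi(Jz+\zeta)\big)=\sum_{j<m}\big(g_j(Jz)-g_{j+1}(z)\big).
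\]
Replacing $Jz$ by $z$ on both sides causes an error $\les N^\alpha\varpi(z)\|(1-J)z\|_s$. The sum then telescopes to $g_0(z)-g_m(z)$. Since $z^\circ$ and $\zeta$ are independent,
\[
\big|\E[\hat g(\theta,Y)-g(\theta,Z)\mid z^\circ]\big|\les N^\alpha\varpi(z^\circ)\big(N^{-mc}+\|(1-J)z^\circ\|_s\big).
\]
By Lemma~\ref{lem:split}(ii), the right-hand side is $\lesssim N^\alpha n^{-1/2}$ in $L^2$ when $m$ and $p$ are large.

\emph{Step 3: conditional variance.} For the norm $|\cdot|_s$, the operators $J$, $\Pi$, $D\Phi(z)$ and $D\Phi^{-1}(z)$ have norms $\les\varpi(z)$. By the chain rule and induction, \eqref{weak} holds for every $g_j$. Hence it holds for $z\mapsto\hat g(\theta,\Pi\Phi(z))-g(\theta,z)$. Apply the Poincar\'e inequality (G3) in the variable $QW$:
\[
\E\var\big(\hat g(\theta,Y)-g(\theta,Z)\mid z^\circ\big)\les N^{2\alpha}\sup_{w\in\fh_H,\ \|w\|=1}|Lw|_s^2 .
\]
Together with Lemma~\ref{lem:split}(iii) and Step 2, this proves the first claim.

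\emph{Step 4: dependence on $\vt$.} Differentiate \eqref{chain} once in $\vt$. The derivative falls on $g_j$, $J$, $\zeta$, $\Phi$ or $\Phi^{-1}$. The last four are controlled by Lemmas \ref{lem:sol}--\ref{lem:split}, and $Dg_j$ is controlled by Step 1. Induction gives $|\partial_\vt g_j(z)|\les N^\alpha\varpi(z)$. Finally, $\|Y\|_s\les\varpi(Z)$.
\end{proof}

\section{Asymptotic normality and efficiency}\label{sec:asy}

We keep the conventions of Section~\ref{sec:rec}. For random quantities, $\tilde O_P(x)$ means $O_P((\log N)^Cx)$ for some $C$.

\subsection{The linear experiment}

\begin{Lemma}\label{lem:cov}
\begin{itemize}
\item[(i)] The operator $\Sigma$ is invertible, and $\tr\Sigma^{-1}\lesssim nN^{2(2H+1+\gamma)}$.
\item[(ii)] There is a linear map $\Lambda:\cV\to\fh$ with $L\Lambda y=y$. For small $\kappa$ it satisfies $\|\Lambda\Pi v\|\lesssim\sqrt n\,N^{-c}\|v\|_+$ for all $v\in\cE^+$.
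\item[(iii)] We have $\|\Sigma^{-1/2}\Pi\,\partial^\alpha_\vt L\|\lesssim(\log N)^{|\alpha|}$. Derivatives in $\lambda$ cost no logarithm.
\end{itemize}
\end{Lemma}

\begin{proof}
For $y\in\cV$, let $y^\flat=(1-\Delta)^{\gamma/2}(\partial_t-\lambda\Delta)y$, extended by zero outside $[0,T]$. Define $\Lambda y$ as the Fourier transform $\widehat{y^\flat}$ divided by $2\pi\sigma c_H|\omega|^{1/2-H}$. Then $L\Lambda y=y$ by \eqref{L}, and
\begin{equation}\label{lift}
\|\Lambda y\|^2\asymp\sum_k\int|\omega|^{2H-1}|\widehat{y^\flat}(\omega,k)|^2\dd\omega\lesssim N^{2(2H-1)_+}\|y^\flat\|_{L^2}^2 .
\end{equation}
For $H\le1/2$, the last bound holds because $y^\flat$ has bounded support in time. For $H>1/2$, note that $y^\flat$ is piecewise affine in time, so that
\[
\|y^\flat(\cdot+t)-y^\flat\|_{L^2}^2\lesssim\min(1,|t|/\delta)\|y^\flat\|^2_{L^2},
\]
and integrate against $|t|^{-2H}\dd t$. In particular $\Pi L$ maps onto $\cV$, so $\Sigma$ is invertible and $\|\Sigma^{-1/2}y\|\le\|\Lambda y\|$. We also have $\|y^\flat\|_{L^2}\lesssim N^{2+\gamma}\|y\|$.

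(i) For $H\ge1/2$ the claim follows from \eqref{lift}. For $H<1/2$, take an orthonormal basis $(y_i)$ of $\cV$ and put
\[
\phi(\omega)=N^{-4-2\gamma}\sum_{i,k}|\widehat{y_i^\flat}(\omega,k)|^2 .
\]
Plancherel's theorem gives $\int\phi\lesssim n$. Bessel's inequality, applied for each $k$, gives $\phi\lesssim N^d$. Splitting the integral at $|\omega|=N^2$, we get $\int|\omega|^{2H-1}\phi\lesssim nN^{4H-2}$. Now use $\tr\Sigma^{-1}\le\sum_i\|\Lambda y_i\|^2$.

(ii) Write $v=v'+v''$ as in Lemma~\ref{lem:int}, and let $\|v\|_+=1$. Since $\Pi v'=\Pi_tv'$,
\[
\|(\Pi v')^\flat\|_{L^2}\lesssim\sum_{2^j\lesssim N}2^{j(\gamma+2-s-\eps)},\qquad \|(\Pi v'')^\flat\|_{L^2}\les N^{\gamma+2-s-\eps}.
\]
By \eqref{lift}, $\|\Lambda\Pi v\|\les N^\beta$ with
\[
\beta=(2H-1)_++(2-2H+d/2+\kappa-\eps)_+ .
\]
Since $\eps>(1-2H)_+$, we have $\beta<1+d/2$ for small $\kappa$.

(iii) Multiplication by $1_{[0,T]}(t)$ acts in the variable $\omega$ as a combination of modulated Hilbert transforms. Call this operator $\mathsf H$. It is bounded on $L^2(|\omega|^{2H-1}\dd\omega)$ because $|2H-1|<1$, by the classical inequality for the Hilbert transform with power weights. From $\partial_\lambda G=G\Delta G$ we get $\partial_\lambda^jL=j!\,LA^j$, where
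\[
A=-\fm^{-1}\frac{|k|^2}{\ii\omega+\lambda|k|^2}\,\mathsf H\,\fm
\]
is bounded on $\fh$. As $\|\Sigma^{-1/2}\Pi L\|\le1$, this settles the derivatives in $\lambda$.

Each derivative in $\sigma$ or $H$ multiplies $\fm$ by a factor $\lesssim1+|\log|\omega||$. This is $\lesssim\log N$ when $N^{-C_1}\le|\omega|\le N^{C_1}$. By the kernel bound in the proof of Lemma~\ref{lem:split}(i), the remaining frequencies contribute $\lesssim N^{-cC_1}$ to the pointwise variance of $(\partial^\alpha L)W$. They therefore contribute $\lesssim N^{-cC_1}$ to the squared Hilbert--Schmidt norm of $\Pi\partial^\alpha L$. By (i), $\|\Sigma^{-1}\|$ is at most a fixed power of $N$, so it suffices to take $C_1$ large.
\end{proof}

Part (iii) and Gronwall's lemma give, in the sense of quadratic forms,
\begin{equation}\label{forms}
\pm\partial^\alpha\Sigma\les\Sigma,\qquad \Sigma_\vt\asymp\Sigma_\theta\quad(\vt\in\cU).
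\end{equation}
The Fourier coefficients of $\Pi Z$ with different indices $|k|_\infty\le N$ are uncorrelated, so $S$ commutes with $\Sigma$. Differentiating \eqref{U}, we obtain
\begin{equation}\label{Bbound}
\|(\Sigma+\tau)^{1/2}\,\partial^\alpha B_i\,(\Sigma+\tau)^{1/2}\|\les1 .
\end{equation}
By \eqref{forms}, $\cI_N$ and its derivatives are $\les n$. Appendix~\ref{app:fisher} shows that, for $v=(v_\lambda,v_\sigma,v_H)$,
\begin{equation}\label{lower}
v^\top\cI_N(\theta)v\gtrsim n\big(v_\lambda^2+v_H^2+(v_\sigma/\sigma+v_H\log\delta)^2\big).
\end{equation}
In particular $\|\cI_N(\theta)^{-1}\|\les1/n$. Put $\xi_N=\cI_N(\theta)^{-1/2}\cS(\theta,\Pi Z)$.

\begin{Lemma}\label{lem:lin}
\begin{itemize}
\item[(i)] The vector $\xi_N$ converges in law to $\mathcal N(0,I_3)$. Let $v=\cI_N(\theta)^{-1/2}h_N$ with bounded $h_N$, and let $\cL$ be the density of $\mathcal N(0,\Sigma_{\theta+v})$ with respect to $\mathcal N(0,\Sigma_\theta)$, evaluated at $\Pi Z$. Then $\cL$ is uniformly integrable and
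\[
\log\cL=h_N\cdot\xi_N-|h_N|^2/2+o_P(1).
\]
\item[(ii)] We have
\begin{gather*}
U(\theta,\Pi Z)=\cS(\theta,\Pi Z)+O_P(\sqrt n\,N^{-c}),\\
\partial_\vt U(\theta,\Pi Z)=-\cI_N(\theta)+O_P(nN^{-c}),\qquad \sup_{\cU}|\partial_\vt^2U(\vt,\Pi Z)|=\tilde O_P(n).
\end{gather*}
\end{itemize}
\end{Lemma}

\begin{proof}
Put $M_i=\Sigma^{-1/2}\partial_i\Sigma\,\Sigma^{-1/2}$, so that $\|M_i\|\les1$.

(i) For a unit vector $h$, the variable $h\cdot\xi_N$ is a centered Gaussian quadratic form. It has variance one and eigenvalues $\les n^{-1/2}$, so Lyapunov's theorem applies. By \eqref{forms}, the Hessian of the log-likelihood at $\theta$ is $-\cI_N(\theta)+\tilde O_P(\sqrt n)$. Its third derivatives are $\tilde O_P(n)$ uniformly on $\cU$. Since $|v|\les n^{-1/2}$, Taylor's formula gives the expansion. Both $\cL$ and its limits in law have mean one, which gives uniform integrability.

(ii) With $S_\tau=S\Sigma(\Sigma+\tau)^{-1}$ we have $\Sigma^{1/2}B_i\Sigma^{1/2}=S_\tau M_iS_\tau$. Since $0\le S_\tau\le1$, Lemma~\ref{lem:cov}(i) gives
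\[
\|1-S_\tau\|_{HS}^2\le\tr(1-S_\tau)\le\operatorname{rank}(1-S)+\tau\tr\Sigma^{-1}\lesssim nN^{-\kappa}.
\]
Hence $\|S_\tau M_iS_\tau-M_i\|_{HS}\les\sqrt n\,N^{-\kappa/2}$, which proves the first assertion. The mean of $\partial_jU_i(\theta,\Pi Z)$ is $-\frac12\tr(S_\tau M_iS_\tau M_j)$, and its variance is $\les n$ by \eqref{Bbound}. This proves the second. The third follows from \eqref{forms}, \eqref{Bbound} and $\|\Sigma_\theta^{-1/2}\Pi Z\|^2=O_P(n)$.
\end{proof}

\subsection{Asymptotic normality of the pathwise estimator}

\begin{Lemma}\label{lem:pre}
For small $\kappa$, we have $\|\cC(Y-X)\|_\infty\to0$ in probability, and $\theta^{(0)}-\theta=o_P(N^{-c_0})$ for some $c_0\in(0,1)$.
\end{Lemma}

\begin{proof}
By (A3), almost surely $X$ solves \eqref{mild} with some $f_R$ in place of $f$. Hence $X-Z\in\cE^+$, and $X$ is H\"older continuous. It follows that $\|Y-X\|_\infty=O_P(N^{-c_1})$ for some $c_1>0$ independent of $\kappa$. Interpolation with $\|Y-X\|_s=\tilde O_P(1)$ gives the first claim.

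For small $\kappa$, the error $N^{-c_1}$ is smaller than $\ell^{-H}$ and $\ell^{-a}$ by a power of $N$. So we may replace $Y$ by $X$ in $v_\ell$ and in \eqref{prelim}.

The zero mode of $X$ is $\sigma$ times a fractional Brownian motion plus a Lipschitz function. The quadratic variation of the fractional Brownian motion has relative variance $\lesssim\ell^{-1}\sum_{i\le\ell}i^{4H-4}$. Therefore
\[
v_\ell=\sigma^2(T/\ell)^{2H}\big(1+O_P(N^{-c})\big),
\]
which gives the claim for $\tilde H$ and $\tilde\sigma$.

Comparison with the stationary fractional Ornstein--Uhlenbeck process gives
\[
\E|Z_k(t)|^2=\sigma^2\langle k\rangle^{-2\gamma}H\Gamma(2H)(\lambda|k|^2)^{-2H}\big(1+O(\e^{-\lambda|k|^2t})\big).
\]
The modes are independent up to conjugation. So the left-hand side of \eqref{prelim}, evaluated at $Z$, has mean $\asymp\ell^{-2a}$ and relative variance $\lesssim\ell^{-d}$. Evaluated at $X-Z$ it is $O_P(\ell^{-2s-2\eps})$, and $s+\eps>a$. This gives the claim for $\tilde\lambda$.
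\end{proof}

\begin{Theorem}\label{thm:clt}
Assume (A1)--(A3) and consider either observation scheme. Let $\kappa$ be sufficiently small, and then let $p,m$ be sufficiently large. For every $\theta$ in the interior of $\Theta$,
\begin{equation}\label{expansion}
\cI_N(\theta)^{1/2}(\hat\theta_N-\theta)=\xi_N+o_P(1)\xrightarrow{\ d\ }\mathcal N(0,I_3).
\end{equation}
In particular, $\hat\lambda_N-\lambda$ and $\hat H_N-H$ are $O_P(n^{-1/2})$, and $\hat\sigma_N-\sigma=O_P(n^{-1/2}\log n)$.
\end{Theorem}

\begin{proof}
Let $f$ first have compact support. The $i$-th component of \eqref{g} is
\begin{equation}\label{gi}
\langle B_i\Pi z,\Pi\Psi(z)\rangle+\tfrac12\langle B_i\Pi\Psi(z),\Pi\Psi(z)\rangle .
\end{equation}
We have $B_i=SB_iS$. By \eqref{Bbound} and Lemma~\ref{lem:int}, for $r>0$,
\[
\|\partial^\alpha B_i\|\les\tau^{-1}\asymp nN^{2a+\kappa},\qquad \|S\Pi h\|\les N^{-(1-\kappa)r}|h|_r\lesssim N^{-(1-\kappa)r}\|h\|_r .
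\]
Use $r=s$ for the factor $z$ and $r=s+\eps$ for the factors $\Psi(z)$. Lemma~\ref{lem:sol} then shows that \eqref{gi} satisfies all the hypotheses of Theorem~\ref{thm:rec}, with $N^\alpha\asymp nN^{-\eps+O(\kappa)}$. Since $\eps>\nu$, for small $\kappa$ we obtain
\[
\hat g(\theta,Y)-g(\theta,Z)=O_P(\sqrt n\,N^{-c}),\qquad \sup_\cU|\partial_\vt\hat g(\vt,Y)|=O_P(nN^{-c}).
\]
The same bounds on $B_i$ give
\[
\sup_\cU|\partial_\vt U(\vt,Y)-\partial_\vt U(\vt,\Pi Z)|=O_P(nN^{-c}).
\]
Combine these estimates with Lemma~\ref{lem:lin}(ii). Uniformly for $|\vt-\theta|\le N^{-c_0}$,
\[
U(\vt,Y)-\hat g(\vt,Y)=\cS(\theta,\Pi Z)-\cI_N(\theta)(\vt-\theta)+O_P(N^{-c})\big(\sqrt n+n|\vt-\theta|\big).
\]
On this ball we also have $\cI_N(\vt)^{-1}\cI_N(\theta)=I_3+O(N^{-c})$.

Put $\theta^*=\theta+\cI_N(\theta)^{-1/2}\xi_N$, so that $\theta^*-\theta=\tilde O_P(n^{-1/2})$. We have shown that there is one random variable $\epsilon_N=O_P(N^{-c})$ such that
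\[
|\theta^{(i+1)}-\theta^*|\le\epsilon_N\big(n^{-1/2}+|\theta^{(i)}-\theta^*|\big)
\]
whenever $\theta^{(i)}$ lies in the ball. By Lemma~\ref{lem:pre} and induction, all iterates lie in the ball with probability tending to one. After $\lceil\log N\rceil$ steps, $\hat\theta_N-\theta^*=O_P(n^{-1/2}N^{-c})$. Since $\|\cI_N\|\les n$, this proves \eqref{expansion}.

For general $f$, the integer $\hat R$ is bounded in probability by Lemma~\ref{lem:pre}. On the event $\{\hat R=R,\ \|\cC(Y-X)\|_\infty<1\}$, the solution and the estimator coincide with those of the model with $f_R$. The variable $\xi_N$ does not depend on $R$. Applying the compactly supported case to finitely many $R$ gives \eqref{expansion}. The rates follow from \eqref{lower}.
\end{proof}

\begin{Remark}\label{rem:cont}
Suppose that the modes $|k|_\infty\le N$ are recorded continuously in time, as in \cite{KS22}. Then Theorem~\ref{thm:clt} holds in every dimension, with (A2) replaced by $\eps>(2H-1)_+$. To see this, let $\fh_H$ consist of all $w$ supported on high modes. Use $\Pi_x$ in place of both $J$ and $\Pi$ in \eqref{chain}, and evaluate $\hat g$ at $\Pi_xX$. Now $Jz^\circ=z^\circ$, and only the high modes occur in Lemma~\ref{lem:split}(iii). So $\nu$ can be replaced by $(2H-1)_+$, and the rest of the proof is unchanged; it does not use the estimate in Lemma~\ref{lem:cov}(ii).

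In terms of the number $N_*=(2N+1)^d$ of modes, the rate for $\lambda$ is $N_*^{1/2+1/d}$ for every $H$. For $H>3/4$, the rate given in \cite{KS22} for the linear heat equation is $N_*^{1/2+4(1-H)/d}$.
\end{Remark}

\subsection{Local asymptotic normality}
Let $P_{N,\theta}$ be the law of $Y$. The nonlinearity couples the data to the unobserved scales, whose law determines $\theta$ exactly. The next proposition shows that a negligible amount of that information reaches the data.

\begin{Proposition}\label{prop:tv}
With $v$ and $\cL$ as in Lemma~\ref{lem:lin}(i),
\[
\sup_{|\varphi|\le1}\Big|\int\varphi\dd P_{N,\theta+v}-\mathbb E_\theta\big[\varphi(Y)\cL\big]\Big|\longrightarrow0 .
\]
\end{Proposition}

\begin{proof}
We may assume that $v\ne0$ and that $\varphi$ is $C^1$ with bounded derivative. Let $f$ first have compact support. A subscript $u\in[0,1]$ refers to the parameter $\theta+uv$.

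\emph{Step 1: a coupling that keeps $\Pi Z$ fixed.} Let $\eta\sim\mathcal N(0,\Sigma_1)$ be independent of $W$. Then $\mathbf W=(\Sigma_1^{-1/2}\eta,W)$ is isonormal over $\cV\oplus\fh$. Put
\[
O_u=(\Pi L_u)^*\Sigma_u^{-1},\qquad Z_u=L_u\big(O_u\eta+(1-O_u\Pi L_u)W\big),\qquad Y_u=\Pi\Phi_u(Z_u).
\]
The operator $1-O_u\Pi L_u$ is the orthogonal projection onto $\ker\Pi L_u$. Hence $\Pi Z_u=\eta$. Given $\eta$, the field $Z_u$ has the conditional law of $Z$ given $\Pi Z=\eta$ under the parameter $\theta+uv$. The difference to be bounded is therefore $\E\varphi(Y_1)-\E\varphi(Y_0)$.

Write $Z_u=L_u\mathbf B_u\mathbf W$. Lemma~\ref{lem:cov}(iii) and \eqref{forms} give $\|\mathbf B_u\|\lesssim1$ and $\|\partial_u\mathbf B_u\|\les|v|$. By Lemma~\ref{lem:split}(i) and (G2), the map $u\mapsto Z_u$ has a version that is $C^1$ in $\cE$. Moreover, $\|Z_u\|_s$ has bounded moments, and $Z_u'=\partial_uZ_u/|v|$ has moments $\les1$ in $\cE$.

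\emph{Step 2: the derivative in $u$ as a shift of the noise.} Since $Y_u=\eta+\Pi\Psi_u(Z_u)$, we have
\[
\partial_uY_u=\Pi b,\qquad b=|v|\,D\Psi_u(Z_u)Z_u'+v_\lambda\,\partial_\lambda\Psi_u(Z_u)\in\cE^+ .
\]
Fix $r\ge1$. On $\cE^+$ the operator $1+D\Psi(z)$ has the inverse $1-DK(\Phi(z))$. For $\|z\|_s\le3r$, the operator $D\Psi(z)(1-\Pi)$ has norm $\lesssim N^{-c}$ on $\cE^+$, by Lemma~\ref{lem:int}. For large $N$ and $\|Z_u\|_s\le3r$, we can therefore define
\[
e=\big(1+D\Psi_u(Z_u)\Pi\big)^{-1}b\in\cE^+ .
\]
As a function of $(Z_u,Z_u')$, both $e$ and its first derivative are $\lesssim|v|(1+\|Z_u'\|_s)$. The constants here may depend on $r$.

Consider the direction $\mathbf w=(\Sigma_1^{-1/2}\Pi e,\Lambda_u\Pi e)\in\cV\oplus\fh$. The derivative of $Z_u$ with respect to $\mathbf W$ in this direction is $L_u\Lambda_u\Pi e=\Pi e$. The derivative of $Y_u$ in this direction is consequently
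\[
\Pi\big(e+D\Psi_u(Z_u)\Pi e\big)=\Pi b=\partial_uY_u .
\]
By Lemma~\ref{lem:cov}(ii) and \eqref{forms}, the linear map $e\mapsto\mathbf w$ has norm $\lesssim\sqrt n\,N^{-c}$.

\emph{Step 3: integration by parts.} Let $\chi_u=\min\big(1,(2-\|Z_u\|_s/r)_+\big)$. This is a Lipschitz function of $Z_u$, so its Malliavin derivative is bounded. Apply (G5) to the Gaussian pair $(Z_u,Z'_u)$ to bound the Malliavin derivative of $\mathbf w$. By (G4), the divergence satisfies
\[
\big(\E|\mathbf D^*(\chi_u\mathbf w)|^2\big)^{1/2}\les\sqrt n\,N^{-c}|v|\les N^{-c}.
\]
For almost every $u$,
\[
\frac{\rm d}{{\rm d}u}\E[\chi_u\varphi(Y_u)]=\E\big[\varphi(Y_u)\,\mathbf D^*(\chi_u\mathbf w)\big]+\E[\varphi(Y_u)\,\partial_u\chi_u].
\]
The last term is $\les|v|$. So the derivative tends to zero, uniformly in $u$ and $\varphi$. Removing $\chi_u$ at $u=0$ and $u=1$ costs at most $C/r$, with $C$ independent of $r$. Let $N\to\infty$ and then $r\to\infty$.

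\emph{Step 4: general $f$.} Let $X^{R,\vt}$ be the solution with nonlinearity $f_R$. Replacing $f$ by $f_R$ changes the two terms in the proposition by at most
\[
2\,\mathbb P\big(\|\cC X^{R,\theta+v}\|_\infty\ge R\big)\qquad\text{and}\qquad2\,\E\big[\cL\,;\|\cC X\|_\infty\ge R\big].
\]
By Lemmas \ref{lem:sol} and \ref{lem:split}(i), $X^{R,\vt}$ is continuous in $\vt$ in probability. So the upper limit of the first quantity is at most $2\,\mathbb P(\|\cC X\|_\infty\ge R)$. By (A3) and uniform integrability, the upper limits of both quantities vanish as $R\to\infty$.
\end{proof}

\begin{Theorem}\label{thm:lan}
Under the hypotheses of Theorem~\ref{thm:clt}, put $\theta_h=\theta+\cI_N(\theta)^{-1/2}h$ and $\hat\xi_N=\cI_N(\theta)^{1/2}(\hat\theta_N-\theta)$. For every bounded sequence $h_N$ in $\R^3$, under $P_{N,\theta}$,
\[
\log\frac{{\rm d}P_{N,\theta_{h_N}}}{{\rm d}P_{N,\theta}}=h_N\cdot\hat\xi_N-\frac{|h_N|^2}2+o_P(1),\qquad \hat\xi_N\xrightarrow{\ d\ }\xi\sim\mathcal N(0,I_3).
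\]
Let $l\ge0$ be a bounded, continuous, symmetric loss with convex sublevel sets. Every sequence of estimators $\bar\theta_N=\bar\theta_N(Y)$ satisfies
\[
\lim_{C\to\infty}\liminf_{N\to\infty}\sup_{|h|\le C}\mathbb E_{\theta_h}\,l\big(\cI_N(\theta)^{1/2}(\bar\theta_N-\theta_h)\big)\ge\E l(\xi),
\]
and equality holds for $\hat\theta_N$.
\end{Theorem}

\begin{proof}
The likelihood ratio is understood as the density of the absolutely continuous part. By Proposition~\ref{prop:tv}, it differs from $\E[\cL\mid Y]$ by $o(1)$ in $L^1$.

By Lemma~\ref{lem:lin}(i) and Theorem~\ref{thm:clt}, $\cL-\hat\cL\to0$ in probability, where
\[
\hat\cL=\exp\big(h_N\cdot\hat\xi_N-|h_N|^2/2\big)
\]
is a function of $Y$. Hence $\E[\min(\cL,C)\mid Y]-\min(\hat\cL,C)\to0$ in $L^1$ for every $C$. Uniform integrability of $\cL$ now gives $\E[\cL\mid Y]-\hat\cL\to0$ in probability. This proves the expansion.

The lower bound is the H\'ajek--Le Cam minimax theorem for locally asymptotically normal experiments \cite[Theorem 3.11.5]{VW96}. By Le Cam's third lemma, $\hat\xi_N-h_N$ converges in law to $\xi$ under $\theta_{h_N}$, for every bounded sequence $h_N$. This gives equality for $\hat\theta_N$.
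\end{proof}

\begin{Remark}
By Lemma~\ref{lem:cov}(iii), the $(\lambda,\lambda)$ entry of $\cI_N$ is $\lesssim n$. Together with \eqref{lower}, this shows that the same entry of $\cI_N^{-1}$ is $\asymp1/n$. Thus $\sqrt n$ is the exact optimal rate for the diffusivity, and nothing changes at $H=3/4$.
\end{Remark}

\subsection{Examples}
Theorems \ref{thm:clt} and \ref{thm:lan} apply to the following equations in both observation schemes. In each case (A2) holds for every $H\in(0,1)$. Condition (A3) follows from the usual pathwise bounds on $X-Z$, which use only the boundedness of $\cC Z$.

\emph{Reaction--diffusion equations, $d\le4$.} Let $\cA=\cC=1$, and let $f$ be a polynomial of odd degree with negative leading coefficient. Then $\eps=2$, and (A3) follows from the maximum principle. Condition (A1) reads $2H+\gamma>d/2$. For noise that is white in space it is $H>d/4$.

\emph{The Burgers equation, $d=1$.} The nonlinearity is $-\frac12\partial_x(X^2)$, so $\eps=1$. The energy estimate gives (A3), and (A1) reads $2H+\gamma>1/2$. For noise that is white in space, this covers all $H>1/4$.

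\emph{The Navier--Stokes equation, $d=2$.} In vorticity form the nonlinearity is $-\operatorname{div}(X\,\nabla^\perp\Delta^{-1}X)$, and the spatial mean of $X$ decouples. Take $\cC=(1,\nabla^\perp\Delta^{-1})$ and $\cA=-\operatorname{div}$, so that $\eps=1$. The enstrophy estimate gives (A3), and (A1) reads $2H+\gamma>1$. The viscosity is estimated efficiently at rate $N^2$.

\emph{The KPZ equation with colored noise, $d\le2$.} The nonlinearity is $|\nabla X|^2$, so $\cC=\nabla$ and $\eps=1$. The Cole--Hopf transform of $X-Z$ gives (A3), and (A1) reads $2H+\gamma>1+d/2$.

\section{Conclusions}\label{sec:con}

Under (A1)--(A3), a discretely observed semilinear equation with fractional noise has the same local limit experiment as its linear part, and the estimator \eqref{est} is efficient. The effect of the nonlinearity on the score need not be negligible, because it can be recovered from the data with a negligible error. Theorem~\ref{thm:rec} is not tied to the score and applies to other smooth functionals as well.

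We have assumed a known nonlinearity, a known spatial exponent $\gamma$, periodic boundary conditions, a zero initial value and a parabolic mesh. We do not claim that (A2) is necessary. The results are asymptotic: the tuning constants are not optimized, and we have not examined the estimator numerically. The estimator also differs from the least-squares estimator of \cite{KS22}, whose own limit law is not studied here.

\appendix

\section{Tools from Gaussian analysis}\label{app:gauss}

We use the following standard facts, see \cite{LT91} and \cite{N06}. The Gaussian fields above have finite norm $\|\cdot\|_{s+\kappa/4}$, so they take values in a separable subspace of $\cE$. All moments of the norm of a Gaussian vector are comparable.

\begin{itemize}
\item[(G1)] (Dudley's bound.) Let a centered Gaussian field on $[0,T]\times\T^d$ have standard deviation at most $v$. Suppose that its increments have standard deviation at most $C_1\operatorname{dist}^c$. Then its supremum has moments $\lesssim v\sqrt{\log(2+C_1/v)}$.
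\item[(G2)] (Anderson's inequality.) If $LW$ takes values in a Banach space, $\mathbf B$ is a bounded operator into $\fh$ and $\mathbf W$ is isonormal, then $\E\|L\mathbf B\mathbf W\|^r\le\|\mathbf B\|^r\,\E\|LW\|^r$.
\item[(G3)] (Poincar\'e inequality.) $\var F\le\E\|\mathbf DF\|^2$, where $\mathbf D$ is the Malliavin derivative.
\item[(G4)] For a vector field $\mathbf w$ of class $\mathbb D^{1,2}$, the divergence $\mathbf D^*$ satisfies
\[
\E\langle\mathbf DF,\mathbf w\rangle=\E[F\,\mathbf D^*\mathbf w],\qquad \E|\mathbf D^*\mathbf w|^2\le\E\|\mathbf w\|^2+\E\|\mathbf D\mathbf w\|_{HS}^2 .
\]
\item[(G5)] If $LW$ takes values in a Banach space and $A$ is a bounded operator from that space into a Hilbert space, then $\|AL\|_{HS}^2=\E\|ALW\|^2\le\|A\|^2\,\E\|LW\|^2$.
\end{itemize}

\section{A lower bound for the Fisher information}\label{app:fisher}

We prove \eqref{lower} by contradiction. If it fails, then along a subsequence there are vectors $v=v_N$ with $v^\top\cI_Nv=o(n)$ and
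\[
(v_\lambda,\ v_H,\ v_\sigma/\sigma+v_H\log\delta)\to(u_1,u_2,u_3)\ne0,\qquad \delta\Big(\frac{2N+1}{2\pi}\Big)^2\to b>0 .
\]
Measure frequencies in mesh units, that is, replace $(\omega,k)$ by $(\delta\omega,2\pi k/(2N+1))$. Up to a constant, the rescaled spectral density of the stationary version of $Z$ converges to
\[
F(\omega,\xi)=\frac{|\xi|^{-2\gamma}|\omega|^{1-2H}}{\omega^2+\lambda^2b^2|\xi|^4}.
\]
Its logarithmic derivative in the direction $v$ converges to $2\psi$, where
\[
\psi(\omega,\xi)=u_3+u_2\Big(\frac{\partial_Hc_H}{c_H}-\log|\omega|\Big)-u_1\frac{\lambda b^2|\xi|^4}{\omega^2+\lambda^2b^2|\xi|^4}.
\]
On $[-\pi,\pi]^{1+d}$ put
\[
F^\sharp(\omega,\xi)=\sum_{j\in\Z,\ k\in\Z^d}(F\psi)(\omega+2\pi j,\xi+2\pi k),
\]
keeping only $k=0$ in the spectral scheme. Since $a>0$, the series converges and is continuous where $\omega\ne0$ and $\xi\ne0$.

\emph{The function $F^\sharp$ is not zero.} At the point $(t^2\omega,t\xi)$, the term $(j,k)=(0,0)$ equals
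\[
t^{-2\gamma-2-4H}F(\omega,\xi)\,\psi(t^2\omega,t\xi).
\]
As $t\to0$, the other terms sum to $O\big((t^{-2\gamma}+t^{2-4H})|\log t|\big)$. So $F^\sharp=0$ would imply $\psi(t^2\omega,t\xi)\to0$ for all nonzero $\omega$ and $\xi$. This would force $u_2=0$ and then $u_1=u_3=0$.

\emph{A filter that detects $F^\sharp$.} For a large integer $r$, let
\[
\phi_0(\omega,\xi)=(1-\e^{\ii\omega})^2\Big(\sum_i(1-\cos\xi_i)\Big)^r .
\]
The function $|\phi_0|^2F^\sharp$ is even, integrable and nonzero, so it has a nonzero cosine coefficient. Therefore $\int|\phi|^2F^\sharp\ne0$, either for $\phi=\phi_0$ or for some $\phi=\phi_0\,(1+\e^{\ii(j\omega+k\cdot\xi)})$.

Apply the finite difference filter with symbol $\phi$ to the grid values of $\Pi Z$ in the time interval $[T/2,T]$. Divide by the number $\sigma\delta^HN^{d/2-\gamma}$, held fixed at the true parameter. Let $\mathsf q$ be the sum of the squares of the resulting array, which has $\asymp n$ entries.

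The filter annihilates the zero mode. On the other modes, $Z$ differs from its stationary version by $\e^{t\lambda\Delta}$ applied to the stationary initial value. This difference is smooth in $x$ for $t\ge T/2$. Its contribution to each entry, and to the derivative of each entry in the direction $v$, is thus $O(N^{-r})$ in $L^2(\mathbb P)$. For large $r$ it is negligible.

The spectral density of the stationary array is at most a constant times $|\phi|^2$ times the periodization of $F$, and this product is bounded. Hence $\var\mathsf q\lesssim n$. By dominated convergence of the Riemann sums in $\xi$, the quantity $n^{-1}\partial_v\E\mathsf q$ converges to a positive multiple of $\int|\phi|^2F^\sharp\ne0$. The Cram\'er--Rao inequality now gives
\[
v^\top\cI_Nv\ge\frac{(\partial_v\E\mathsf q)^2}{\var\mathsf q}\gtrsim n,
\]
a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{ACP23} R. Altmeyer, I. Cialenco, G. Pasemann, \emph{Parameter estimation for semilinear SPDEs from local measurements}, Bernoulli 29 (2023); arXiv:2004.14728.

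\bibitem{BCD11} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BF18} A. Brouste, M. Fukasawa, \emph{Local asymptotic normality property for fractional Gaussian noise under high-frequency observations}, Ann. Statist. 46 (2018).

\bibitem{COT26} S. Chony Acosta, C. Olivera, C. Tudor, \emph{Statistical inference for rough Burgers-type stochastic partial differential equations}, arXiv:2610.13673.

\bibitem{CGH11} I. Cialenco, N. Glatt-Holtz, \emph{Parameter estimation for the stochastically perturbed Navier--Stokes equations}, Stochastic Process. Appl. 121 (2011); arXiv:1006.1952.

\bibitem{CLP09} I. Cialenco, S. Lototsky, J. Posp\'\i\v sil, \emph{Asymptotic properties of the maximum likelihood estimator for stochastic parabolic equations with additive fractional Brownian motion}, Stoch. Dyn. 9 (2009); arXiv:0804.0407.

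\bibitem{Inf26} \emph{Efficient estimation for Gaussian fields under infill asymptotics: a unified theory}, preprint, arXiv:2612.19977.

\bibitem{G01} E. Gobet, \emph{Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach}, Bernoulli 7 (2001).

\bibitem{HM88} P. Hall, M. A. Martin, \emph{On bootstrap resampling and iteration}, Biometrika 75 (1988).

\bibitem{HT21} F. Hildebrandt, M. Trabs, \emph{Parameter estimation for SPDEs based on discrete observations in time and space}, Electron. J. Stat. 15 (2021); arXiv:1910.01004.

\bibitem{HT23} F. Hildebrandt, M. Trabs, \emph{Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations}, Stochastic Process. Appl. 162 (2023); arXiv:2102.13415.

\bibitem{HR95} M. Huebner, B. L. Rozovskii, \emph{On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's}, Probab. Theory Related Fields 103 (1995).

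\bibitem{KZ21} V. Koltchinskii, M. Zhilova, \emph{Efficient estimation of smooth functionals in Gaussian shift models}, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021); arXiv:1810.02767.

\bibitem{K20} P. K\v r\'\i\v z, \emph{A space-consistent version of the minimum-contrast estimator for linear stochastic evolution equations}, Stoch. Dyn. 20 (2020).

\bibitem{KS22} P. K\v r\'\i\v z, J. \v Snup\'arkov\'a, \emph{Pathwise least-squares estimator for linear SPDEs with additive fractional noise}, arXiv:2203.05234.

\bibitem{LT91} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{N06} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{PS20} G. Pasemann, W. Stannat, \emph{Drift estimation for stochastic reaction-diffusion systems}, Electron. J. Stat. 14 (2020); arXiv:1904.04774.

\bibitem{VW96} A. W. van der Vaart, J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

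\end{thebibliography}

\end{document}
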